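\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\bar{\mathbb F}_p}
\newcommand{\dt}{\bullet}
\newcommand{\fat}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\colim}{colim}

\title{Fixed points and the mod-$\ell$ homology of the classifying space for commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Okay and Williams on the classifying space for commutativity $B(\ZZ,G)$. The first says that the $\ell$-completion of $BG$ determines that of $B(\ZZ,G)$ when $G$ is a compact Lie group whose component group is an $\ell$-group. The second is a Friedlander--Mislin theorem for the homotopy orbits of $B(\ZZ,G)$ under conjugation. In place of a homotopy colimit decomposition, we use the observation that the fixed set of each isotropy group of the conjugation action is the classifying space of an abelian group.
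\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a topological group. The commuting tuples in $G$ form a simplicial subspace of the nerve of $G$, and its realization $B(\ZZ,G)$ is called the classifying space for commutativity. It was introduced in \cite{ACT12}, and studied in \cite{AG15} for Lie groups and in \cite{O14} for finite groups.

Okay and Williams \cite{OW20} proved two theorems about this space at a prime $\ell$. The first is that, among compact Lie groups for which $\pi_0(G)$ is an $\ell$-group, an equivalence $BG^\wedge_\ell\simeq BH^\wedge_\ell$ induces an equivalence $B(\ZZ,G)^\wedge_\ell\simeq B(\ZZ,H)^\wedge_\ell$. The second provides, for a Chevalley group $G$ and a prime $p\neq\ell$, a zigzag of mod-$\ell$ equivalences
\[
EG(\Fbar)\times_{G(\Fbar)}B(\ZZ,G(\Fbar))\longleftrightarrow EG(\CC)\times_{G(\CC)}B(\ZZ,G(\CC)).
\]
We prove both in their original generality, as Theorems \ref{invariance} and \ref{chevalley}.

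We keep the outline of \cite{OW20}. One first shows that restricting to elements of $\ell$-power order does not change the mod-$\ell$ homology of $B(\ZZ,G)$. One then uses the theorem of Dwyer and Zabrodsky \cite{DZ87} to describe commuting tuples of such elements in terms of $BG$.

The main simplification is in the first step. Okay and Williams, building on \cite{AG15}, present $B(\ZZ,G)$ as a homotopy colimit over a topological poset of abelian subgroups. They pass to a subposet with finitely many conjugacy classes, convert to a discrete indexing category, and identify the terms of the resulting diagram. We use the conjugation action instead. The stabilizer of a commuting tuple is its centralizer $H$. The group $Z_G(H)$ is abelian, so that
\[
B(\ZZ,G)^H=B(\ZZ,Z_G(H))=BZ_G(H).
\]
The equivariant Whitehead argument involves only the fixed sets of isotropy groups, and therefore reduces the first step to abelian groups. The same proof covers locally finite groups, for which \cite{OW20} appeals to \cite[Theorem 3.4]{O14}. It does not recover the decomposition itself, which remains useful for calculations.

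The second theorem also requires a comparison of the spaces of maps from $B\pi$ to $BG(\Fbar)$ and to $BG(\CC)$, where $\pi$ is a finite $\ell$-group. In \cite{OW20} this rests on the results of \cite{FM88} about representations and centralizer group schemes over the Witt vectors, and on the Friedlander--Mislin theorem for these possibly disconnected centralizers. We obtain it by Smith theory from the Friedlander--Mislin theorem for $G$ alone. This is done in Section \ref{sec:locfin}, which is not needed for the first theorem.

Beyond classical material, we quote the theorems of Dwyer--Zabrodsky and Friedlander--Mislin, and three facts about spaces of homomorphisms listed in Section \ref{sec:hom}. No result of \cite{OW20} is assumed.

\section{Preliminaries}

Spaces are compactly generated and weak Hausdorff. The prime $\ell$ is fixed, and (co)homology has coefficients in $\FF_\ell$ unless others are shown. For a $G$-space $X$ we write $X_{hG}=EG\times_GX$.

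\subsection{Mod-$\ell$ equivalences}

A map is a \emph{mod-$\ell$ equivalence} if it induces an isomorphism on homology. Such a map induces a homotopy equivalence of Bousfield--Kan $\ell$-completions \cite[I.5.5]{BK72}. A space is \emph{acyclic} if it has the homology of a point. By the Serre spectral sequence, a map with acyclic homotopy fibres is a mod-$\ell$ equivalence, and $(-)_{hG}$ preserves mod-$\ell$ equivalences. A connected space whose homotopy groups are abelian and uniquely $\ell$-divisible is acyclic, as one sees from its Postnikov tower. The following comparison lemma is also standard.

\begin{lem}\label{fibres}
Let $E\to E'$ be a map of fibrations over a connected space $B$ whose fundamental group is a finite $\ell$-group. If it is a mod-$\ell$ equivalence, then so is the map of fibres $F\to F'$.
\end{lem}

\begin{proof}
Otherwise let $V=H_q(F',F)$ be the first nonzero relative homology group of the map of fibres. The relative Serre spectral sequence gives $V/IV\cong H_q(E',E)=0$, where $I$ is the augmentation ideal of $\FF_\ell[\pi_1B]$. Since $I$ is nilpotent, $V=0$.
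\end{proof}

\subsection{Simplicial spaces of homomorphisms}\label{sec:hom}

The commuting $n$-tuples in $G$ form the space $\Hom(\ZZ^n,G)\subset G^n$. Those whose entries have order dividing $\ell^k$ form the subspace $\Hom((\ZZ/\ell^k)^n,G)$. As $n$ varies we obtain simplicial subspaces of the nerve of $G$, represented by cosimplicial groups $\ZZ^\dt$ and $(\ZZ/\ell^k)^\dt$. The group $G$ acts on them by conjugation. By definition, $B(\ZZ,G)=|\Hom(\ZZ^\dt,G)|$.

Write $\fat{-}$ for the fat realization, which uses only face maps, and $\Tel$ for the mapping telescope of a sequence. Both constructions preserve termwise weak equivalences and termwise mod-$\ell$ equivalences, and both commute with $(-)_{hG}$. We use the following facts.

\begin{enumerate}
\item[(H1)] If $G$ is a compact Lie group, a complex linear algebraic group or a discrete group, then $\fat{\Hom(\ZZ^\dt,G)}\to B(\ZZ,G)$ is a homotopy equivalence. This holds by \cite[Proposition A.1]{Seg74} because the degeneracies are closed cofibrations. In the first two cases they are inclusions of real algebraic sets, which can be triangulated as pairs \cite{Hir75}.
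\item[(H2)] If $G$ is a compact Lie group and $A$ is a finitely generated group, then $\Hom(A,G)$ admits a $G$-CW structure. This is a case of the triangulation theorem of Park and Suh for real algebraic $G$-sets; see \cite[Section 2]{Vil17}. For discrete $G$ the statement is trivial.
\item[(H3)] If $K$ is a maximal compact subgroup of a complex reductive group $G$, and $A$ is a finitely generated abelian group, then $\Hom(A,K)\to\Hom(A,G)$ is a homotopy equivalence \cite{PS13}, \cite[Theorem I]{Ber15}.
\end{enumerate}
The last fact serves only to pass from $K$ to $G(\CC)$ in Theorem \ref{chevalley}.

\section{Mod-$\ell$ homology of $B(\ZZ,G)$}

In this section $G$ is a compact Lie group or a locally finite discrete group. Put
\[
T(G)=\Tel_k\fat{\Hom((\ZZ/\ell^k)^\dt,G)}.
\]
The inclusions of tuples give natural $G$-maps $T(G)\to\fat{\Hom(\ZZ^\dt,G)}\to B(\ZZ,G)$. We show that the composite is a mod-$\ell$ equivalence, starting with the well-known abelian case.

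\begin{lem}\label{abelian}
If $G$ is abelian, then $T(G)\to B(\ZZ,G)=BG$ is a mod-$\ell$ equivalence.
\end{lem}

\begin{proof}
On homology the map is $\colim_kH_*(B(G[\ell^k]))\to H_*(BG)$, where $G[\ell^k]$ is the $\ell^k$-torsion subgroup. By the K\"unneth theorem we may assume that $G$ is a discrete $\ell$-primary group, a discrete torsion group without $\ell$-torsion, or the circle. In the first case $G=\bigcup_kG[\ell^k]$, and in the second both spaces are acyclic. For the circle, the homotopy fibre of $B(G[\ell^k])\to BG$ is the circle $G/G[\ell^k]$, which maps to the next fibre with degree $\ell$. The colimit of the Serre spectral sequences therefore consists of the single row $H_*(BG)$.
\end{proof}

The next lemma is a homological form of the equivariant Whitehead theorem \cite[Chapter II]{tD87}. This principle is familiar from the study of classifying spaces, for instance in \cite{JMO92}.

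\begin{lem}\label{whitehead}
Let $\mathcal H$ be a set of closed subgroups of $G$. Let $Y$ be a pointed $G$-space built from its basepoint by successively attaching cells $G/H\times D^n$ with $H\in\mathcal H$. If $Y^H$ is acyclic for every $H\in\mathcal H$, then $Y$ is acyclic.
\end{lem}

\begin{proof}
Let $M=S^2\cup_\ell e^3$, with trivial action. For a pointed cell complex $X$, the space $X\wedge M$ is simply connected and $\tilde H_{n+2}(X\wedge M;\ZZ)\cong\tilde H_n(X)$. Thus $X$ is acyclic if and only if $X\wedge M$ is contractible. In particular $(Y\wedge M)^H=Y^H\wedge M$ is contractible for $H\in\mathcal H$.

The space $Y\wedge M$ is built from cells of the same kind as $Y$. We construct a $G$-homotopy from its identity map to the constant map cell by cell. Extending over $G/H\times D^n\times[0,1]$ amounts to extending a map $S^n\to(Y\wedge M)^H$ over a disc, which is always possible. Hence $Y\wedge M$ is contractible.
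\end{proof}

\begin{thm}\label{torsion}
If $G$ is a compact Lie group or a locally finite group, then $T(G)\to B(\ZZ,G)$ is a mod-$\ell$ equivalence.
\end{thm}

\begin{proof}
Let $Y(G)$ be the mapping cone of $T(G)\to\fat{\Hom(\ZZ^\dt,G)}$, pointed at its vertex. By (H1) we must show that $Y(G)$ is acyclic. Let $\mathcal H$ be the set of closed subgroups of $G$ with abelian centralizer.

The stabilizer of a commuting tuple $x$ is $H=Z_G(x)$. It contains the entries of $x$, so $Z_G(H)\subset Z_G(x)=H$. Thus $Z_G(H)$ is the centre of $H$, and $H\in\mathcal H$. Now $Y(G)$ is built from its vertex by attaching products $X\times D^m$ along $X\times S^{m-1}$, where $X$ is $\Hom(\ZZ^n,G)$ or $\Hom((\ZZ/\ell^k)^n,G)$. By (H2), it is therefore built from $G$-cells with isotropy in $\mathcal H$.

A tuple is fixed by $H$ exactly when its entries lie in $Z_G(H)$, so
\[
Y(G)^H=Y(Z_G(H)).
\]
For $H\in\mathcal H$ this space is acyclic by Lemma \ref{abelian}. Lemma \ref{whitehead} completes the proof.
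\end{proof}

\section{Mapping spaces and spaces of homomorphisms}

\subsection{Maps between classifying spaces}

Let $\pi$ be a finite group. The space $\Hom(\pi,G)_{hG}$ is the classifying space of the topological groupoid with objects $\theta:\pi\to G$ and morphisms $g:\theta\to g\theta g^{-1}$. The rule $(g,t)\mapsto g\theta(t)$ is a functor from the product of this groupoid with $\pi$ to $G$. It induces a map
\[
\epsilon:\Hom(\pi,G)_{hG}\longrightarrow\Map(B\pi,BG),
\]
natural in $\pi$ and $G$. This is a map over $BG$, by evaluation at the basepoint, and on fibres it is $\theta\mapsto B\theta$. For discrete $G$ it is a weak equivalence by covering space theory. For a compact Lie group, $\Hom(\pi,G)$ is a finite union of orbits, so the source is equivalent to the disjoint union of the $BZ_G(\theta)$ over conjugacy classes of homomorphisms.

\begin{thm}[Dwyer--Zabrodsky \cite{DZ87}]\label{DZ}
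Let $\pi$ be a finite $\ell$-group and $G$ a compact Lie group.
\begin{enumerate}
\item[(a)] The map $\epsilon$ is a mod-$\ell$ equivalence. In particular, homotopy classes of maps $B\pi\to BG$ correspond bijectively to conjugacy classes of homomorphisms.
\item[(b)] If $\pi$ acts on $G$ by conjugation through $\theta:\pi\to G$, then the inclusion of $G^\pi=Z_G(\theta)$ in the homotopy fixed point space $G^{h\pi}$ is a mod-$\ell$ equivalence.
\end{enumerate}
\end{thm}

The map in (b) is the loop map of $\epsilon$ at $\theta$; see \cite[Section 4]{DZ87}. Both parts follow from the original statement that $\epsilon$ is bijective on $\pi_0$ and $\pi_1$ and is a mod-$\ell$ equivalence on the universal cover of each component.

We need a pointed version with completed target. It is known (compare \cite[Proposition 7.5]{BrK02} and \cite[Section 5]{OW20}), and we include a direct proof.

\begin{pro}\label{pointed}
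Let $\pi$ be a finite $\ell$-group and $G$ a compact Lie group such that $\pi_0(G)$ is an $\ell$-group. Then the natural map $\Hom(\pi,G)\to\Map_*(B\pi,BG^\wedge_\ell)$ is a mod-$\ell$ equivalence.
\end{pro}

\begin{proof}
Let $Q$ be the homotopy fibre of $BG\to BG^\wedge_\ell$, and let $G_0$ be the identity component of $G$. Since $\pi_0(G)$ is a finite $\ell$-group, completion preserves the fibre sequence $BG_0\to BG\to B\pi_0(G)$ and does not change its base \cite[II.5]{BK72}. So $Q$ is also the homotopy fibre of $BG_0\to(BG_0)^\wedge_\ell$. This map of simply connected spaces tensors the finitely generated homotopy groups with $\ZZ_\ell$. Hence $Q$ is connected and simple, with uniquely $\ell$-divisible homotopy groups. In particular $Q$ is acyclic.

Each homotopy fibre of $\Map(B\pi,BG)\to\Map(B\pi,BG^\wedge_\ell)$ is the space of sections of a fibration over $B\pi$ with fibre $Q$. We have $H^i(\pi;\pi_nQ)=0$ for $i>0$, whatever the action. By obstruction theory the space of sections is nonempty and connected, with homotopy groups $(\pi_nQ)^\pi$, so it is acyclic too. Together with Theorem \ref{DZ}(a), this shows that the top composite in the diagram
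\[
\begin{tikzcd}
\Hom(\pi,G)_{hG}\arrow[r]\arrow[dr]&E\arrow[r]\arrow[d]&\Map(B\pi,BG^\wedge_\ell)\arrow[d]\\
&BG\arrow[r]&BG^\wedge_\ell
\end{tikzcd}
\]
is a mod-$\ell$ equivalence, where $E$ is the pullback. The second map in the top row has homotopy fibre $Q$, so the first is a mod-$\ell$ equivalence as well. Now apply Lemma \ref{fibres} over $BG$.
\end{proof}

\subsection{Locally finite groups}\label{sec:locfin}

Let $p\neq\ell$ be a prime and let $\Gamma$ be a subgroup of $\GL_N(\Fbar)$. It is the union of an increasing sequence of finite subgroups $\Gamma_i$. We begin with two classical arguments: Quillen's use of the Brauer lift \cite{Qui71}, and the method of stable elements \cite[Chapter XII]{CE56}.

\begin{lem}\label{brauer}
If $D\subset\Gamma$ has order $\ell$, then $H^*(B\Gamma)\to H^*(BD)$ is nonzero in some positive degree.
\end{lem}

\begin{proof}
Fix an embedding $\Fbar^\times\to\CC^\times$, and let $\chi(g)$ be the sum of the images of the eigenvalues of $g\in\Gamma$. The restriction of $\chi$ to each $\Gamma_i$ is a virtual complex character \cite[Theorem 1]{Gre55}. The Chern classes of these characters are compatible, so they define classes in $H^*(B\Gamma)=\lim_iH^*(B\Gamma_i)$. On $D$ the function $\chi$ is a sum of linear characters, not all trivial. Its total Chern class is $\prod_j(1+a_ju)\in\FF_\ell[u]\subset H^*(BD)$, where $|u|=2$ and some $a_j\neq0$. This product is not $1$.
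\end{proof}

\begin{lem}\label{stable}
Let $q:Z'\to Z$ be a covering whose fibres are finite of cardinality prime to $\ell$, and let $q_1,q_2:Z'\times_ZZ'\to Z'$ be the projections. Then $q_*$ identifies $H_*(Z)$ with the cokernel of $q_{1*}-q_{2*}$.
\end{lem}

\begin{proof}
Let $t$ and $s$ be the chain maps which send a singular simplex to the average of its lifts along $q$ and $q_1$ respectively. Then $q_*t=1$, $q_*(q_{1*}-q_{2*})=0$ and $(q_{1*}-q_{2*})s=1-tq_*$.
\end{proof}

Next we record how homotopy fixed points behave on coverings. Fix a finite $\ell$-group $\pi$. For a subgroup $\tau\subset\pi$ and a $\tau$-space $Y$ we use the model $Y^{h\tau}=\Map(E\pi,Y)^\tau$. This functor preserves fibre products, disjoint unions, and equivariant maps that are weak equivalences. Since $E\pi$ is contractible, $\Map(E\pi,-)$ sends a covering of $Y$ to its pullback along an evaluation map $\Map(E\pi,Y)\to Y$. There are two consequences.

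First, if $Y'\to Y$ is an equivariant covering of finite degree $m$, then $(Y')^{h\tau}\to Y^{h\tau}$ is a finite covering. Each of its fibres is the fixed set of an action of $\tau$ on $m$ points, and so has cardinality congruent to $m$ modulo $\ell$.

Second, let $X\to X/\Delta$ be a principal covering, with $\Delta$ acting on the right and $\tau$ acting compatibly on the left. For a homomorphism $\alpha:\tau\to\Delta$, let $X_\alpha$ denote $X$ with the action $x\mapsto tx\alpha(t)^{-1}$. Then
\begin{equation}\label{cover}
(X/\Delta)^\tau=\Bigl(\coprod_{\alpha:\tau\to\Delta}X_\alpha^\tau\Bigr)\Big/\Delta,
\qquad
(X/\Delta)^{h\tau}=\Bigl(\coprod_{\alpha:\tau\to\Delta}X_\alpha^{h\tau}\Bigr)\Big/\Delta,
\end{equation}
and both quotient maps are principal coverings. Indeed, the orbit of $x$ is fixed if and only if $tx=x\alpha(t)$ for all $t$ and some function $\alpha$. This function is unique, is a homomorphism, and is locally constant in $x$. The second formula is the first one applied to $\Map(E\pi,X)$.

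For the Friedlander--Mislin map, the next proposition is proved in \cite[Section 6]{OW20}. Related results have been obtained through fusion systems \cite{BLO07,Gon15}. Our argument follows Borel's proof of Smith's theorem \cite{Bor60}; for Smith theory of homotopy fixed points in general, see \cite{DW91}.

\begin{pro}\label{smith}
Let $K$ be a compact Lie group and let $\Phi:B\Gamma\to BK$ be a map with acyclic homotopy fibre. For every finite $\ell$-group $\pi$, the induced map
\[
\Map(B\pi,B\Gamma)\longrightarrow\Map(B\pi,BK)
\]
is a mod-$\ell$ equivalence.
\end{pro}

\begin{proof}
The homotopy fibre of $\Phi$ is the total space $F$ of the principal $K$-bundle classified by $\Phi$; we let $K$ act on the left. Let $X$ be the pullback of this bundle to $E\Gamma$, so that $F=X/\Gamma$. By Theorem \ref{DZ}(a), each component of $\Map(B\pi,BK)$ contains some $B\theta$. The homotopy fibre over $B\theta$ is $F^{h\pi}$, where $\pi$ acts through $\theta$. We prove by induction on $|\pi|$ that $F^{h\pi}$ is acyclic, the case $\pi=1$ being the hypothesis.

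Choose a normal subgroup $\sigma\subset\pi$ with quotient $C$ of order $\ell$. Say that a $\pi$-space $Y$ \emph{localizes} if the inclusion
\begin{equation}\label{localize}
BC\times Y^{h\pi}\longrightarrow(Y^{h\sigma})_{hC}
\end{equation}
induces an isomorphism on $H_n$ for all $n>\dim K$. It suffices to show that $F$ localizes. For $F^{h\sigma}$ is acyclic by induction, so we would have
\[
\bigoplus_{i\le n}H_i(F^{h\pi})\cong H_n(BC\times F^{h\pi})\cong H_n(BC)=\FF_\ell
\]
for all large $n$, which forces $F^{h\pi}$ to be acyclic. We show that $X/\Delta$ localizes for successively larger subgroups $\Delta\subset\Gamma$.

\emph{A finite $\ell$-subgroup $P$.} By Theorem \ref{DZ}(a), the restriction of $\Phi$ to $BP$ is induced, up to homotopy, by a homomorphism $P\to K$. Since $\Phi^*$ is surjective, Lemma \ref{brauer} shows that the kernel has no subgroup of order $\ell$. So we may regard $P$ as a subgroup of $K$. Then $X/P\cong K\times_PE\Gamma\to K/P$ is a $K$-map and a weak equivalence, and we need only show that $K/P$ localizes.

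For $\tau\subset\pi$, apply \eqref{cover} to $K\to K/P$. If $\alpha$ is conjugate in $K$ to $\theta|_\tau$, then a right translation identifies $K_\alpha$ with $K$ under conjugation through $\theta$. In this case $K_\alpha^\tau\to K_\alpha^{h\tau}$ is a mod-$\ell$ equivalence by Theorem \ref{DZ}(b). Otherwise both spaces are empty by Theorem \ref{DZ}(a), because a point of $K_\alpha^{h\tau}$ is an isomorphism between the $K$-bundles over $B\tau$ defined by $\alpha$ and $\theta$. It follows that $(K/P)^\tau\to(K/P)^{h\tau}$ is a mod-$\ell$ equivalence. For $Y=K/P$, the relative homology of \eqref{localize} is therefore
\[
H_*\bigl((Y^\sigma)_{hC},BC\times Y^\pi\bigr)\cong H_*(Y^\sigma/C,Y^\pi),
\]
since $C$ acts smoothly on the compact manifold $Y^\sigma$ and freely off $Y^\pi$. These groups vanish above $\dim K$, as required.

\emph{A finite subgroup $\Delta$.} Let $P$ be a Sylow $\ell$-subgroup of $\Delta$. The covering $Y'=X/P\to Y=X/\Delta$ has degree prime to $\ell$, and $Y'\times_YY'$ is a disjoint union of spaces $X/(P\cap gPg^{-1})$. So $Y'$ and $Y'\times_YY'$ localize. Each side of \eqref{localize}, as a functor, preserves this fibre product and takes $Y'\to Y$ to a covering to which Lemma \ref{stable} applies. Passing to cokernels, we find that $Y$ localizes.

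\emph{The group $\Gamma$.} Every homomorphism $\tau\to\Gamma$ has image in some $\Gamma_i$. By \eqref{cover}, the singular complex of $(X/\Gamma)^{h\tau}$ is thus the colimit of those of the $(X/\Gamma_i)^{h\tau}$. On homology, the map \eqref{localize} for $X/\Gamma$ is then the colimit of the maps for the $X/\Gamma_i$. The bound $\dim K$ does not depend on $i$, so $F=X/\Gamma$ localizes.
\end{proof}

\section{Applications}

We now deduce the two theorems of Okay and Williams. For a space $Y$, pointed in the second case, put
\[
L(Y)=\Tel_k\fat{\Map(B(\ZZ/\ell^k)^\dt,Y)},\qquad
L_*(Y)=\Tel_k\fat{\Map_*(B(\ZZ/\ell^k)^\dt,Y)}.
\]
These functors preserve homotopies and weak equivalences.

\subsection{Homotopy invariance}

\begin{thm}\label{invariance}
Let $G$ and $H$ be compact Lie groups whose component groups are $\ell$-groups. A pointed map $f:BG^\wedge_\ell\to BH^\wedge_\ell$ induces, functorially up to homotopy, a map
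\[
B(\ZZ,G)^\wedge_\ell\longrightarrow B(\ZZ,H)^\wedge_\ell,
\]
which is the usual map when $f$ comes from a homomorphism. If $f$ is a homotopy equivalence, then so is the induced map.
\end{thm}

\begin{proof}
Consider the zigzag
\[
B(\ZZ,G)\leftarrow T(G)\to L_*(BG^\wedge_\ell)\xrightarrow{L_*(f)}L_*(BH^\wedge_\ell)\leftarrow T(H)\to B(\ZZ,H).
\]
The unlabelled maps are natural for homomorphisms. They are mod-$\ell$ equivalences by Theorem \ref{torsion} and Proposition \ref{pointed}, so they become homotopy equivalences on $\ell$-completion. This defines the induced map. If $f$ is a homotopy equivalence, then $L_*(f)$ is a weak equivalence.
\end{proof}

\begin{rem}
Every map $BG^\wedge_\ell\to BH^\wedge_\ell$ is homotopic to a pointed one. In particular, any mod-$\ell$ equivalence $BG\to BH$ gives a zigzag of mod-$\ell$ equivalences between $B(\ZZ,G)$ and $B(\ZZ,H)$.
\end{rem}

\subsection{Chevalley groups}

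Let $G(\CC)$ be a connected reductive complex Lie group, let $G$ be the associated Chevalley group, and let $p\neq\ell$ be a prime. Give $\Gamma=G(\Fbar)$ the discrete topology.

\begin{thm}[Friedlander--Mislin \cite{FM84}]\label{FM}
There is a mod-$\ell$ equivalence $\Phi:B\Gamma\to BG(\CC)$.
\end{thm}

\begin{thm}\label{chevalley}
The map $\Phi$ determines a zigzag of mod-$\ell$ equivalences
\[
EG(\Fbar)\times_{G(\Fbar)}B(\ZZ,G(\Fbar))\longleftrightarrow EG(\CC)\times_{G(\CC)}B(\ZZ,G(\CC)).
\]
\end{thm}

\begin{proof}
The zigzag is
\[
\begin{tikzcd}
B(\ZZ,\Gamma)_{h\Gamma}&T(\Gamma)_{h\Gamma}\arrow[l]\arrow[r,"\epsilon"]&L(B\Gamma)\arrow[d,"L(\Phi)"]\\
B(\ZZ,G(\CC))_{hG(\CC)}&T(G(\CC))_{hG(\CC)}\arrow[l]\arrow[r,"\epsilon"]&L(BG(\CC)).
\end{tikzcd}
\]
In the top row, the left map is a mod-$\ell$ equivalence by Theorem \ref{torsion}, and the right map is a weak equivalence because $\Gamma$ is discrete. Let $K\subset G(\CC)$ be a maximal compact subgroup. By (H3) and the equivalence $BK\simeq BG(\CC)$, the bottom row is weakly equivalent to the same row for $K$. That row consists of mod-$\ell$ equivalences by Theorems \ref{torsion} and \ref{DZ}(a). Finally, $BK$ is simply connected, so the homotopy fibre of $\Phi$ is acyclic by Lemma \ref{fibres}. Proposition \ref{smith}, applied to each $(\ZZ/\ell^k)^n$, shows that $L(\Phi)$ is a mod-$\ell$ equivalence.
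\end{proof}

The two rows are functorial in the group, and the zigzag involves no choice other than $\Phi$. It is therefore natural in $G$ in the same sense as $\Phi$ is.

\begin{thebibliography}{JMO92}

\bibitem[ACT12]{ACT12} A. Adem, F. R. Cohen and E. Torres Giese, \emph{Commuting elements, simplicial spaces and filtrations of classifying spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012), 91--114.

\bibitem[AG15]{AG15} A. Adem and J. M. G\'omez, \emph{A classifying space for commutativity in Lie groups}, Algebr. Geom. Topol. 15 (2015), 493--535.

\bibitem[Ber15]{Ber15} M. Bergeron, \emph{The topology of nilpotent representations in reductive groups and their maximal compact subgroups}, Geom. Topol. 19 (2015), 1383--1407.

\bibitem[Bor60]{Bor60} A. Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton, 1960.

\bibitem[BK72]{BK72} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

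\bibitem[BrK02]{BrK02} C. Broto and N. Kitchloo, \emph{Classifying spaces of Kac--Moody groups}, Math. Z. 240 (2002), 621--649.

\bibitem[BLO07]{BLO07} C. Broto, R. Levi and B. Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. 11 (2007), 315--427.

\bibitem[CE56]{CE56} H. Cartan and S. Eilenberg, \emph{Homological algebra}, Princeton, 1956.

\bibitem[tD87]{tD87} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[DW91]{DW91} W. G. Dwyer and C. W. Wilkerson, \emph{Smith theory and the functor $T$}, Comment. Math. Helv. 66 (1991), 1--17.

\bibitem[DZ87]{DZ87} W. G. Dwyer and A. Zabrodsky, \emph{Maps between classifying spaces}, Algebraic topology, Barcelona 1986, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

\bibitem[FM84]{FM84} E. M. Friedlander and G. Mislin, \emph{Cohomology of classifying spaces of complex Lie groups and related discrete groups}, Comment. Math. Helv. 59 (1984), 347--361.

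\bibitem[FM88]{FM88} E. M. Friedlander and G. Mislin, \emph{Conjugacy classes of finite solvable subgroups in Lie groups}, Ann. Sci. \'Ecole Norm. Sup. (4) 21 (1988), 179--191.

\bibitem[Gon15]{Gon15} A. Gonz\'alez, \emph{Finite approximations of $p$-local compact groups}, arXiv:1503.08856.

\bibitem[Gre55]{Gre55} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.

\bibitem[Hir75]{Hir75} H. Hironaka, \emph{Triangulations of algebraic sets}, Proc. Sympos. Pure Math. 29, Amer. Math. Soc., 1975, 165--185.

\bibitem[JMO92]{JMO92} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I, II}, Ann. of Math. 135 (1992), 183--270.

\bibitem[O14]{O14} C. Okay, \emph{Homotopy colimits of classifying spaces of abelian subgroups of a finite group}, Algebr. Geom. Topol. 14 (2014), 2223--2257.

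\bibitem[OW20]{OW20} C. Okay and B. Williams, \emph{On the mod-$\ell$ homology of the classifying space for commutativity}, Algebr. Geom. Topol. 20 (2020), 883--923. Section numbers refer to arXiv:1812.00142.

\bibitem[PS13]{PS13} A. Pettet and J. Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. 17 (2013), 2513--2593.

\bibitem[Qui71]{Qui71} D. Quillen, \emph{The Adams conjecture}, Topology 10 (1971), 67--80.

\bibitem[Seg74]{Seg74} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Vil17]{Vil17} B. Villarreal, \emph{Cosimplicial groups and spaces of homomorphisms}, Algebr. Geom. Topol. 17 (2017), 3519--3545; arXiv:1601.04688.

\end{thebibliography}

\end{document}
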